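\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Complexity of conjugacy on $\Z$-stable C*-algebras]{The complexity of conjugacy for automorphisms and flows of $\Z$-stable C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that conjugacy of automorphisms of any non-zero separable $\Z$-stable C*-algebra is Borel bi-reducible with the complete orbit equivalence relation of Polish group actions. This covers the CAR algebra, the Jiang--Su algebra and the Cuntz algebras. The same is true of conjugacy and of cocycle conjugacy for flows and for circle actions on any such algebra.
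\end{abstract}
\maketitle

\section*{Introduction}
How hard is it to classify the automorphisms of a given C*-algebra up to conjugacy? This note answers the question for every separable C*-algebra $A$ that absorbs the Jiang--Su algebra, that is, for which $A \otimes \Z \cong A$. We prove that the problem is exactly as hard as classifying compact metric spaces up to homeomorphism, and that so is the classification of flows on $A$, even up to cocycle conjugacy.

The comparison is made by Borel reducibility. For equivalence relations $\mathsf{E}$ and $\mathsf{F}$ on standard Borel spaces, $\mathsf{E} \leqslant_{B} \mathsf{F}$ means that some Borel map $f$ satisfies $x \mathsf{E} y \iff f(x) \mathsf{F} f(y)$. Two relations that reduce to each other are \textit{bi-reducible}. Among the orbit equivalence relations of Borel actions of Polish groups there is a greatest one, $\mathsf{E}_{\mathrm{grp}}$ \cite{BK}, and we call a relation \textit{complete} if it is bi-reducible with $\mathsf{E}_{\mathrm{grp}}$. M. Sabok \cite{Sabok} proved that isomorphism of separable C*-algebras is complete, and J. Zielinski \cite{Zielinski} that homeomorphism of compact metric spaces is.

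Less has been known about the symmetries of one fixed algebra. For the continuous functions on the Hilbert cube, conjugacy of automorphisms is complete by a theorem of H. Bruin and B. Vejnar \cite{BV}, but this concerns the action on the spectrum and says nothing about simple algebras. D. Kerr, M. Lupini and N. C. Phillips \cite{KLP} showed that the automorphisms of a separable $\Z$-stable C*-algebra cannot be classified up to conjugacy by countable structures. E. Gardella and Lupini \cite{GL} showed that for the Cuntz algebra $\mathcal{O}_{2}$ the relation is not Borel, and lies above every Borel isomorphism relation of countable structures. For flows, G. A. Elliott, Y. Sato and K. Thomsen \cite{EST} realized a wide range of bundles of KMS states on $\Z$. This yields many cocycle conjugacy classes, but an existence theorem of that kind is not a reduction. To our knowledge, the exact complexity has remained open for each of the algebras named in the abstract.

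\begin{thm} \label{main}
Let $A$ be a non-zero separable C*-algebra with $A \otimes \Z \cong A$. Each of the following is Borel bi-reducible with $\mathsf{E}_{\mathrm{grp}}$:
\begin{enumerate}
\item conjugacy of automorphisms of $A$;
\item conjugacy, and cocycle conjugacy, of flows on $A$;
\item conjugacy, and cocycle conjugacy, of circle actions on $A$.
\end{enumerate}
\end{thm}

The hypothesis holds for all infinite-dimensional UHF algebras and all Kirchberg algebras. The theorem contrasts with the uniqueness results available under Rokhlin-type assumptions. For example, a Kirchberg algebra has only one Rokhlin flow up to cocycle conjugacy \cite{Szabo}, and the aperiodic automorphisms of $\mathcal{O}_{2}$ (those with no inner non-zero power) form one cocycle conjugacy class \cite{Nakamura}. We will see that conjugacy is complete already within that one class.

The proof rests on the idea behind \cite{Zielinski}. There, a compact space is given new isolated points, placed along a dense sequence with infinite repetition. These points mark the space, and a back-and-forth turns any homeomorphism into a permutation of them, with errors tending to zero. We want such permutations to be implemented by unitaries, and an algebra with a faithful tracial state has no room for infinitely many equivalent orthogonal pieces. So we pass to a cone, and replace the sequence by finite lists whose repetitions grow geometrically towards the vertex. The back-and-forth then survives within each list. The lists serve as the evaluation points of an inductive limit in the style of K. R. Goodearl \cite{Goodearl}, which carries a circle action. The algebra forgets the space, while the positive energy representations of the action remember it.

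Approximate permutations of finite lists were recently used by X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang \cite{DDSWY} to show that conjugacy of minimal compact systems is complete. They obtain theirs from measure-preserving homeomorphisms and Hall's theorem. The geometric repetition makes a measure unnecessary here.

\subsection*{Preliminaries}
Let $\mathcal{Q}$ be the Hilbert cube and $K^{*}(\mathcal{Q})$ the Polish space of its non-empty compact subsets. For $X \in K^{*}(\mathcal{Q})$, choose a dense sequence $(d_{i})$ in $X$ in which every term occurs infinitely often, and put
\[ \widetilde{a}_{i} = (d_{i},1/i), \qquad \widetilde{X} = (X \times \{0\}) \cup \{\widetilde{a}_{1},\widetilde{a}_{2},\dots\} \subseteq \mathcal{Q} \times [0,1]. \]
The $\widetilde{a}_{i}$ are exactly the isolated points of $\widetilde{X}$, and they are dense in it. They can be chosen as Borel functions of $X$. We use two results of \cite{Zielinski}: homeomorphism on $K^{*}(\mathcal{Q})$ is complete (Theorem 1 there), and every homeomorphism $X \to X'$ extends to a homeomorphism $\widetilde{X} \to \widetilde{X}'$ (Proposition 1 there).

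The group $\Aut(A)$ is Polish in the point-norm topology. A \textit{flow} is a continuous homomorphism $\R \to \Aut(A)$, and a \textit{circle action} is a flow that factors through $\T = \R/2\pi\mathbb{Z}$. Both kinds of action form Polish spaces in the compact-open topology. Actions $\alpha$ and $\beta$ of $G \in \{\R,\T\}$ are \textit{cocycle conjugate} if $\kappa\alpha_{t}\kappa^{-1} = \Ad(u_{t})\beta_{t}$ for some $\kappa \in \Aut(A)$ and some strictly continuous map $u$ from $G$ to the unitary multipliers with $u_{s+t} = u_{s}\beta_{s}(u_{t})$. For a circle action $\gamma$, an element $x$ has \textit{degree} $n$ if $\gamma_{t}(x) = e^{int}x$. The elements that have a degree span a dense subspace.

If $\gamma$ is a flow on a unital algebra $B$, then $B \rtimes \R$ is the closed span of the elements $bf(H)$, where $b \in B$, $f \in C_{0}(\R)$ and $e^{itH}$ implements $\gamma_{t}$. The dual flow is $\widehat{\gamma}_{r}(bf(H)) = bf(H-r)$. For a primitive ideal $P$, let $\spec(P)$ be the spectrum of $H$ in any irreducible representation with kernel $P$. Thus $f(H) \in P$ if and only if $f$ vanishes on $\spec(P)$, and $\spec(\widehat{\gamma}_{r}P) = \spec(P)+r$.

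Tensor products are minimal. We quote four facts about C*-algebras.
\begin{enumerate}
\item[(F1)] A unital, separable, simple, nuclear, $\Z$-stable C*-algebra that satisfies the UCT, has a unique tracial state, and has $(K_{0},[1],K_{1}) \cong (\mathbb{Z},1,0)$ is isomorphic to $\Z$. This is a case of the classification theorem; see \cite{TWW,CETWW} and the references there.
\item[(F2)] For coprime $m,n$, the dimension drop algebra of those $f \in C([0,1],M_{m} \otimes M_{n})$ with $f(0) \in M_{m} \otimes 1$ and $f(1) \in 1 \otimes M_{n}$ embeds unitally in $\Z$ so that the trace of $\Z$ restricts to $\int_{0}^{1} \operatorname{tr} f(t)\,dt$ \cite[Theorem 2.1]{Rordam}.
\item[(F3)] There are a minimal homeomorphism $\zeta$ of an infinite compact metric space $W$ and a point $w_{0} \in W$ such that the subalgebra
\[ S = C^{*}\big(C(W),\, C_{0}(W \setminus \{w_{0}\})u\big) \subseteq C(W) \rtimes_{\zeta} \mathbb{Z} \]
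is isomorphic to $\Z$. Here $ufu^{*} = f \circ \zeta^{-1}$. This is the model of R. J. Deeley, I. F. Putnam and K. R. Strung \cite{DPS}.
\item[(F4)] If $A$ and $C$ are separable and $C$ is nuclear, then $(I,P) \mapsto I \otimes C + A \otimes P$ is a homeomorphism $\Prim(A) \times \Prim(C) \to \Prim(A \otimes C)$ \cite[IV.3.4]{Blackadar}.
\end{enumerate}

\section*{Conjugacy of automorphisms and flows}
Embed $\mathcal{Q} \times [0,1]$ in the hyperplane $\{1\} \times \ell^{2}$ of the Hilbert space $\R \oplus \ell^{2}$, as a set of vectors of norm at most $2$. For $X \in K^{*}(\mathcal{Q})$, let
\[ Y_{X} = \{ rx \mid 0 \leq r \leq 1,\ x \in \widetilde{X} \} \]
be the cone over $\widetilde{X}$. For $k \geq 1$, let
\[ \Lambda_{k} = \{ (j,i,c) \in \mathbb{Z}^{3} \mid 0 \leq j \leq k,\ 1 \leq i \leq k,\ 1 \leq c \leq k^{k-j} \}. \]
A dense sequence $(a_{i})$ in $\widetilde{X}$ determines a sequence of \textit{lists} $(y_{k,\lambda})_{\lambda \in \Lambda_{k}}$ in $Y_{X}$ by
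\[ y_{k,(j,i,c)} = \tfrac{j}{k}\,a_{i}. \]
Each non-empty open subset of $Y_{X}$ meets all but finitely many of the lists. Unless another sequence is named, we take $a_{i} = \widetilde{a}_{i}$.

\begin{prop} \label{lists}
\textup{(a)} If $Y_{X}$ and $Y_{X'}$ are homeomorphic, then so are $X$ and $X'$.

\textup{(b)} Let $(y_{k,\lambda})$ and $(y'_{k,\lambda})$ be the lists determined by two dense sequences $(a_{i})$ and $(a'_{i})$ in $\widetilde{X}$. There are permutations $\pi_{k}$ of $\Lambda_{k}$ such that
\[ \max_{\lambda \in \Lambda_{k}} \| y_{k,\lambda} - y'_{k,\pi_{k}(\lambda)} \| \to 0. \]
\end{prop}

\begin{proof}
(a) Call $y$ an \textit{end} if it has an open neighborhood homeomorphic to $[0,1)$, with $y$ corresponding to $0$. Each leg $(0,1]\,\widetilde{a}_{i}$ is clopen in $Y_{X} \setminus \{0\}$, and its only end is $\widetilde{a}_{i}$. The vertex is not an end, because its removal disconnects each of its neighborhoods. Any remaining point is a limit of points on legs, so all its small neighborhoods are disconnected, and it is not an end either. Hence the closure of the set of ends is $\widetilde{X}$, and $X$ is the set of non-isolated points of this closure.

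(b) Choose $\varepsilon_{k} \to 0$ so that the first $k$ terms of each sequence are $\varepsilon_{k}$-dense in $\widetilde{X}$. Fix $k$, and take a left and a right copy of $\Lambda_{k}$. Call $j$ the \textit{level} of $(j,i,c)$. Level $j$ has $k^{k-j+1}$ elements, which is also the number of elements $(j-1,i',c')$ for any one value of $i'$.

We match the two copies in stages $j = k,k-1,\dots,1$. When stage $j$ begins, everything above level $j$ is matched and nothing below level $j$ is. Match each unmatched $(j,i,c)$ on the left with a new $(j-1,i',c')$ on the right such that $\|a_{i}-a'_{i'}\| \leq \varepsilon_{k}$. By the count above, we cannot run out of values of $c'$. Then do the same with the sides exchanged.

After stage $1$, the unmatched elements all have level $0$, and there are equally many on the two sides. They all represent the vertex, so we match them arbitrarily. Matched points are now at distance at most $\varepsilon_{k} + 2/k$.
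\end{proof}

We next describe the building blocks, which do not depend on $X$. Give the algebra $S$ of (F3) the circle action that fixes $C(W)$ and multiplies $u$ by $e^{it}$. Its elements of degree $0$ are those of $C(W)$. Put $w_{n} = \zeta^{n}(w_{0})$, and represent $S$ on the Hilbert space with orthonormal basis $\delta_{0},\delta_{1},\dots$ by
\[ f\delta_{n} = f(w_{n})\delta_{n}, \qquad (fu)\delta_{n} = f(w_{n+1})\delta_{n+1}. \]
This is the restriction of the usual orbit representation to a subspace that is invariant under $S$. It is irreducible, since the $w_{n}$ are distinct. So $\omega(x) = \langle x\delta_{0},\delta_{0} \rangle$ is a pure invariant state, which equals evaluation at $w_{0}$ on $C(W)$. It has two further properties.
\begin{enumerate}
\item[(S1)] If $x$ has positive degree, then $\omega(xx^{*}) = 0$.
\item[(S2)] The kernel of $\omega$ is the closed span of the elements $x$, $x^{*}$ and $xx^{*}$, where $x$ has positive degree.
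\end{enumerate}
The first holds because $x^{*}$ lowers the index of $\delta_{n}$. For the second, a positive $f \in C(W)$ with $f(w_{0}) = 0$ is $xx^{*}$ for $x = f^{1/2}u$.

Let $D = S \otimes \Z$, with the trivial action on the second factor. Then $D \cong \Z$, and the subalgebra $C(W,\Z)$ is fixed pointwise. Let $M_{\Lambda_{k}}$ be the matrix algebra with matrix units $e_{\lambda\lambda'}$, and put
\[ \mathcal{C}_{k} = \{ g \in C([0,1],M_{\Lambda_{k}}) \mid g(0) \in \mathbb{C}1 \}. \]
The map $g \mapsto (t \mapsto g(1-t) \otimes 1)$ embeds $\mathcal{C}_{k}$ in the dimension drop algebra with $m = |\Lambda_{k}|$ and $n = m+1$. So (F2) gives a unital embedding $\jmath_{k}: \mathcal{C}_{k} \to \Z$ under which the trace becomes $\int_{0}^{1} \operatorname{tr} g(t)\,dt$. Fix a continuous $\theta: W \to [0,1]$ that is $1$ near $w_{1}$ and $0$ near $w_{0}$, $w_{2}$ and $w_{3}$. Define
\[ \iota_{k}: \mathcal{C}_{k} \to C(W,\Z) \subseteq D, \qquad \iota_{k}(g)(w) = \jmath_{k}\big(t \mapsto g(\theta(w)t)\big). \]
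This is a unital embedding, with $\iota_{k}(g)(w_{0}) = g(0)$ and $\iota_{k}(g)(w_{1}) = \jmath_{k}(g)$.

Now fix $X$ and write $Y = Y_{X}$. For $\lambda \in \Lambda_{k}$ and $t \in [0,1]$, define a $1$-Lipschitz map $p_{k,\lambda,t}: Y \to Y$ by
\[ p_{k,\lambda,t}(y) = \begin{cases} (1-2t)\,y & \text{if } t \leq 1/2, \\ (2t-1)\,y_{k,\lambda} & \text{if } t \geq 1/2. \end{cases} \]
Let $B_{k} = C(Y,D^{\otimes k})$ for $k \geq 0$. Define $\varphi_{k}: B_{k-1} \to B_{k}$ by
\begin{equation} \label{connecting}
\varphi_{k}(F)(y) = (\id \otimes \iota_{k})\Big( t \mapsto \sum_{\lambda \in \Lambda_{k}} F(p_{k,\lambda,t}(y)) \otimes e_{\lambda\lambda} \Big).
\end{equation}
At $t = 0$ the sum is $F(y) \otimes 1$. So the formula makes sense, and $\varphi_{k}$ is a unital embedding. It sends a constant function $d$ to $d \otimes 1$. It is also equivariant for the diagonal circle actions, since the range of $\iota_{k}$ is fixed. Let $B_{X}$ be the inductive limit, and $\gamma^{X}$ the resulting circle action on it.

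Write $\varphi_{m,k}: B_{m} \to B_{k}$ for the composite maps. Then $\varphi_{m,k}(F)(y)$ is the image, under the embedding $\id \otimes \iota_{m+1} \otimes \dots \otimes \iota_{k}$, of the diagonal matrix function of $(t_{m+1},\dots,t_{k})$ whose entries are
\begin{equation} \label{entries}
F\big(p_{m+1,\lambda_{m+1},t_{m+1}} \circ \dots \circ p_{k,\lambda_{k},t_{k}}(y)\big).
\end{equation}

\begin{prop} \label{algebra}
$B_{X} \otimes \Z \cong \Z$.
\end{prop}

\begin{proof}
The algebra $B_{X}$ is unital, separable and nuclear, and it satisfies the UCT, because all this is true of the $B_{k}$. Since $Y$ is contractible, the inclusions $D^{\otimes k} \subseteq B_{k}$ induce isomorphisms on $K$-theory, and they commute with the connecting maps. So $B_{X}$ has $(K_{0},[1],K_{1}) \cong (\mathbb{Z},1,0)$.

Let $F \in B_{m}$ be non-zero, and choose $k > m$ and $\lambda$ with $F(y_{k,\lambda}) \neq 0$. Taking $t_{k} = 1$ and all other $t_{j} = 0$ in \eqref{entries} shows that $\varphi_{m,k}(F)(y) \neq 0$ for every $y$. As $D^{\otimes k}$ is simple, $\varphi_{m,k}(F)$ generates $B_{k}$ as an ideal. Hence $B_{X}$ is simple.

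Let $\tau$ denote the unique tracial state of any tensor power of $D$. Every tracial state of $B_{k}$ is an average of the states $F \mapsto \tau(F(y))$, and $B_{X}$ has a tracial state by compactness. Let $\mu$ be the measure on $W$ given by the trace of $S$. This trace is faithful, so $c = \frac{1}{2}\mu(\{\theta = 1\})$ is positive. For self-adjoint $F \in B_{k-1}$ and $f = \tau \circ F$, we have
\[ \tau(\varphi_{k}(F)(y)) = \int_{W}\int_{0}^{1} \frac{1}{|\Lambda_{k}|} \sum_{\lambda} f\big(p_{k,\lambda,\theta(w)t}(y)\big)\,dt\,d\mu(w). \]
When $\theta(w) = 1$ and $t \geq 1/2$, the integrand does not depend on $y$. So the oscillation of $\tau \circ \varphi_{k}(F)$ is at most $1-c$ times that of $\tau \circ F$. Iterating, we see that all tracial states of $B_{X}$ agree on $F$. Now (F1) applies to $B_{X} \otimes \Z$.
\end{proof}

\begin{prop} \label{forward}
If $X$ and $X'$ are homeomorphic, there is an isomorphism $B_{X} \to B_{X'}$ that carries $\gamma^{X}$ to $\gamma^{X'}$.
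\end{prop}

\begin{proof}
Extend the homeomorphism to $h: \widetilde{X} \to \widetilde{X}'$, and then to the cones by $h(rx) = rh(x)$. Composition with $h$ identifies the inductive system of $X'$ with the system over $Y = Y_{X}$ built from the dense sequence $h^{-1}(\widetilde{a}'_{i})$. So we have two sequences of lists in $Y$, and Proposition \ref{lists} provides permutations $\pi_{k}$.

Reordering the lists does not change the limit. Indeed, take unitaries $v_{k} \in \mathcal{C}_{k}$ with $v_{k}(0) = 1$ such that $v_{k}(t)$ is the desired permutation matrix for $t \geq 1/2$. For $t \leq 1/2$, the sum in \eqref{connecting} commutes with $1 \otimes v_{k}(t)$. For $t \geq 1/2$, conjugation by $1 \otimes v_{k}(t)$ reorders its entries. Thus the automorphisms
\[ \Ad\big(\iota_{1}(v_{1}) \otimes \dots \otimes \iota_{k}(v_{k})\big) \]
of the $B_{k}$ intertwine the original and the reordered connecting maps. They are equivariant, because the $\iota_{k}(v_{k})$ are fixed. We may therefore assume that the two lists satisfy
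\[ \eta_{n} = \sup_{k > n} \max_{\lambda} \|y_{k,\lambda} - y'_{k,\lambda}\| \to 0. \]

Use primes for the maps of the second system. Compare the composite $p_{n+1,\lambda_{n+1},t_{n+1}} \circ \dots \circ p_{k,\lambda_{k},t_{k}}$ with its primed version. If every $t_{j} \leq 1/2$, they are equal. Otherwise let $j$ be least with $t_{j} > 1/2$. The two composites are then constant, with values $ry_{j,\lambda_{j}}$ and $ry'_{j,\lambda_{j}}$ for the same $r \in [0,1]$. So \eqref{entries} gives, for every $L$-Lipschitz $G \in B_{n}$,
\begin{equation} \label{estimate}
\|\varphi_{n,k}(G) - \varphi'_{n,k}(G)\| \leq L\eta_{n} \qquad (k > n).
\end{equation}

The connecting maps of both systems preserve the $L$-Lipschitz condition. Hence, for Lipschitz $F \in B_{m}$, \eqref{estimate} shows that the limit
\[ \Theta(\varphi_{m,\infty}(F)) = \lim_{n} \varphi'_{n,\infty}(\varphi_{m,n}(F)) \]
exists. Lipschitz functions form a dense invariant $*$-subalgebra of each $B_{m}$, so $\Theta$ extends to an isometric equivariant $*$-homomorphism between the limits. Finally, let $F \in B_{m}$ be $L$-Lipschitz and put $G = \varphi'_{m,n}(F)$. By \eqref{estimate}, $\Theta(\varphi_{n,\infty}(G))$ is within $L\eta_{n}$ of $\varphi'_{m,\infty}(F)$. So $\Theta$ has dense range, and is onto.
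\end{proof}

We turn to recovering $X$. Write $B = B_{X}$ and $\gamma = \gamma^{X}$, identify each $B_{k}$ with its image in $B$, and regard $\gamma$ as a flow. Let
\[ \mathcal{P}_{X} = \{ P \in \Prim(B \rtimes \R) \mid \spec(P) \text{ is bounded below} \}. \]
For $s \in \R$, let $\mathcal{P}_{X}(s)$ consist of those $P$ with $\min \spec(P) = s$.

\begin{prop} \label{ideals}
Each $\mathcal{P}_{X}(s)$ is homeomorphic to $Y_{X}$. If $P \in \mathcal{P}_{X}(s)$ and $P' \in \mathcal{P}_{X}(s')$, then $P \subsetneq P'$ if and only if $s'-s$ is a positive integer.
\end{prop}

\begin{proof}
Applying $\omega$ to every copy of $S$ gives a conditional expectation $E_{k}$ from $B_{k}$ onto its pointwise fixed subalgebra $C(Y,\Z^{\otimes k})$. Since $\iota_{k}(g)(w_{0}) = g(0)$, we have $E_{k}(\varphi_{k}(F)) = E_{k-1}(F) \otimes 1$. So these maps define an invariant unital completely positive map
\[ E: B \to C(Y,\Z^{\otimes\infty}). \]
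Fix a pure state $\chi$ of $\Z$, and put $\omega_{y}(b) = \chi^{\otimes\infty}(E(b)(y))$. The state $\omega_{y}$ is invariant and depends weak*-continuously on $y$. On each $B_{k}$ it is a product of pure states, so it is pure.

In the GNS representation $(\pi_{y},\xi_{y})$ of $\omega_{y}$, implement $\gamma$ by the unitaries $\pi_{y}(b)\xi_{y} \mapsto e^{ist}\pi_{y}(\gamma_{t}(b))\xi_{y}$. This gives an irreducible representation of $B \rtimes \R$, whose kernel we call $P_{y,s}$. If $b$ has degree $n$, then $H$ acts on $\pi_{y}(b)\xi_{y}$ as $s+n$. An elementary tensor of negative degree has a factor of negative degree in some copy of $S$, and so it kills $\xi_{y}$, by (S1). Hence $P_{y,s} \in \mathcal{P}_{X}(s)$.

Conversely, let $\pi$ be any irreducible representation of $B \rtimes \R$ whose kernel $P$ lies in $\mathcal{P}_{X}(s)$. As $\gamma_{2\pi} = \id$, the operator $e^{2\pi iH}$ is a scalar, so
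\begin{equation} \label{spectrum}
\spec(P) \subseteq \{s,s+1,s+2,\dots\}.
\end{equation}
Let $q \neq 0$ be the projection onto the eigenspace of $H$ for $s$. If $x$ has positive degree, then $\pi(x^{*})q = 0$ and $q\pi(x) = 0$. The tensor factors of $B_{k}$ commute with each other, so (S2) lets us replace an element of any copy of $S$ by its value under $\omega$ without changing the compression by $q$. That is, $q\pi(b)q = \pi(E_{k}(b))q$ for $b \in B_{k}$. The maps $f \mapsto \pi(f)q$ on $C(Y,\Z^{\otimes k})$ are therefore compatible representations. They define a representation $\sigma$ of $C(Y,\Z^{\otimes\infty})$ on the range of $q$, with
\[ q\pi(bf(H))q = f(s)\,\sigma(E(b)) \qquad (b \in B,\ f \in C_{0}(\R)). \]
Since $\pi$ is irreducible, so is $\sigma$. As $\Z^{\otimes\infty}$ is simple, there is $y \in Y$ with $\|\sigma(F)\| = \|F(y)\|$ for all $F$. For the representation defining $P_{y,s}$ this point is $y$ itself, as one sees by applying $C(Y)$ to $\xi_{y}$.

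Put $N_{y,s}(c) = \|q\pi(c)q\|$. For a finite sum $c = \sum b_{i}f_{i}(H)$ this number is $\|\sum f_{i}(s)E(b_{i})(y)\|$. By density, for every $c \in B \rtimes \R$ it depends only on $(y,s)$, and it is continuous in $y$. The range of $q$ is cyclic for $\pi(B)$, so
\[ P = \{ c \mid N_{y,s}(a^{*}cb) = 0 \text{ for all } a,b \in B \}. \]
It follows that $P = P_{y,s}$, and that $y \mapsto P_{y,s}$ is a continuous map onto $\mathcal{P}_{X}(s)$. Choose $f$ supported in $(s-1,s+1)$ with $f(s) = 1$. For $g \in C(Y) = B_{0}$, we have $\pi(gf(H)) = g(y)q$. Thus $gf(H) \in P_{y,s}$ if and only if $g(y) = 0$. So the map is a homeomorphism, and distinct members of $\mathcal{P}_{X}(s)$ are incomparable under inclusion.

If $P \subseteq P'$, then $\spec(P') \subseteq \spec(P)$. Together with \eqref{spectrum} and the last observation, this proves the forward direction of the second assertion. For the converse, it is enough to show that $P_{y,s} \subseteq P_{y',s+1}$ for all $y,y' \in Y$.

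Choose $\lambda_{k} \in \Lambda_{k}$ with $y_{k,\lambda_{k}} \to y'$. Choose $x \in S$ of degree $1$ with $x\delta_{0} = \delta_{1}$, so that $\omega(x^{*}fx) = f(w_{1})$ for $f \in C(W)$. Let $h_{k} \in \mathcal{C}_{k}$ be a non-zero scalar function supported in $[1-\frac{1}{2k},1]$, multiplied by $e_{\lambda_{k}\lambda_{k}}$. The GNS representation of $\chi$ is faithful, so there is $z_{k} \in \jmath_{k}(h_{k})\Z$ with $\chi(z_{k}^{*}z_{k}) = 1$. Then
\[ \chi(z_{k}^{*}\jmath_{k}(g)z_{k}) = \int g(t)_{\lambda_{k}\lambda_{k}}\,d\nu_{k}(t) \qquad (g \in \mathcal{C}_{k}) \]
for a probability measure $\nu_{k}$ on $[1-\frac{1}{2k},1]$.

Let $d_{k} \in B_{k}$ be $x \otimes z_{k}$, placed in the $k$-th copy of $D$, and let $\xi_{k} = \pi_{y}(d_{k})\xi_{y}$. This is a unit vector on which $H$ acts as $s+1$. By \eqref{connecting} and the identity $\iota_{k}(g)(w_{1}) = \jmath_{k}(g)$,
\[ \langle \pi_{y}(b)\xi_{k},\xi_{k} \rangle = \int \omega_{(2t-1)y_{k,\lambda_{k}}}(b)\,d\nu_{k}(t) \qquad (b \in B_{k-1}). \]
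So the vector states of the $\xi_{k}$ on $B \rtimes \R$ converge weak* to the state $bf(H) \mapsto f(s+1)\omega_{y'}(b)$. The limit therefore vanishes on the ideal $P_{y,s}$. Its GNS representation has kernel $P_{y',s+1}$, which gives the inclusion.
\end{proof}

\begin{prop} \label{backward}
Let $A$ be a non-zero separable C*-algebra. If the flows $\id \otimes \gamma^{X}$ on $A \otimes B_{X}$ and $\id \otimes \gamma^{X'}$ on $A \otimes B_{X'}$ are cocycle conjugate via some isomorphism $\kappa: A \otimes B_{X} \to A \otimes B_{X'}$, then $X$ and $X'$ are homeomorphic.
\end{prop}

\begin{proof}
A cocycle conjugacy induces an isomorphism of crossed products
\[ A \otimes (B_{X} \rtimes \R) \to A \otimes (B_{X'} \rtimes \R). \]
It intertwines the dual flows, and its extension to the multiplier algebras agrees with $\kappa$ on $A \otimes B_{X}$. Describe the primitive ideals by pairs $(I,P)$, as in (F4). Since $B_{X}$ is simple and nuclear, a representation with kernel $(I,P)$ restricts to a representation of $A \otimes B_{X}$ with kernel $I \otimes B_{X}$.

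Fix $I \in \Prim(A)$. By (F4), $\kappa(I \otimes B_{X}) = I' \otimes B_{X'}$ for some $I' \in \Prim(A)$. So the pairs with first coordinate $I$ correspond exactly to those with first coordinate $I'$. We obtain a homeomorphism
\[ \Psi: \Prim(B_{X} \rtimes \R) \to \Prim(B_{X'} \rtimes \R) \]
that intertwines the dual flows.

We claim that $P \in \mathcal{P}_{X}$ if and only if $\widehat{\gamma}_{r}P$ eventually leaves every quasi-compact set as $r \to +\infty$. The open sets $\{P \mid \spec(P) \cap (-n,n) \neq \emptyset\}$ increase and cover the primitive ideal space. So each quasi-compact set lies in one of them, and the condition is necessary. On the other hand, if $f(0) = 1$, then $\{P' \mid \|f(H)+P'\| \geq 1\}$ is quasi-compact, and it contains $\widehat{\gamma}_{r}P$ whenever $-r \in \spec(P)$. So the condition is sufficient.

Hence $\Psi[\mathcal{P}_{X}] = \mathcal{P}_{X'}$. As a homeomorphism of primitive ideal spaces, $\Psi$ also preserves inclusion in both directions. By Proposition \ref{ideals}, two members of $\mathcal{P}_{X}$ lie in the same $\mathcal{P}_{X}(s)$ if and only if they are properly contained in the same members of $\mathcal{P}_{X}$. Therefore $\Psi$ maps $\mathcal{P}_{X}(0)$ onto some $\mathcal{P}_{X'}(s)$, and $Y_{X}$ is homeomorphic to $Y_{X'}$. Proposition \ref{lists} completes the proof.
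\end{proof}

It remains to move all of these actions onto the single algebra $A$ in a Borel way.

\begin{proof}[Proof of Theorem \ref{main}]
The three conjugacy relations are orbit equivalence relations of $\Aut(A)$. For cocycle conjugacy, let $G$ be $\R$ or $\T$, and let $U$ be the unitary group of the multiplier algebra of $A$, which is Polish in the strict topology. The Polish group $C(G,U) \rtimes \Aut(A)$ acts continuously on $C(G,\Aut(A)) \times C(G^{2},U)$. Here $\Aut(A)$ acts by transport of structure, and $u \in C(G,U)$ sends $(\alpha,v)$ to
\[ \big( t \mapsto \Ad(u_{t})\alpha_{t},\ \ (s,t) \mapsto u_{s}\alpha_{s}(u_{t})v(s,t)u_{s+t}^{*} \big). \]
Actions $\alpha$ and $\beta$ are cocycle conjugate exactly when $(\alpha,1)$ and $(\beta,1)$ lie in the same orbit. So all five relations reduce to $\mathsf{E}_{\mathrm{grp}}$.

For the other direction, Proposition \ref{algebra} gives $A \otimes B_{X} \cong A \otimes \Z \otimes B_{X} \cong A$. Let $\widehat{Y}$ be the cone over all of $\mathcal{Q} \times [0,1]$, and put $A_{k} = C(\widehat{Y},A \otimes D^{\otimes k})$. These algebras, and their diagonal circle actions $\gamma$, do not depend on $X$. Formula \eqref{connecting} defines maps $\varphi^{X}_{k}: A_{k-1} \to A_{k}$, which depend continuously on the $k$-th list, and hence in a Borel way on $X$. Restriction to $Y_{X}$ maps this system onto the one defining $A \otimes B_{X}$.

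An isomorphism $A \otimes B_{X} \to A$ is therefore the same thing as a sequence $\Phi = (\Phi_{k})$ of $*$-homomorphisms $A_{k} \to A$ whose ranges have dense union and which satisfy
\[ \Phi_{k} \circ \varphi^{X}_{k} = \Phi_{k-1}, \qquad \|\Phi_{k}(F)\| = \sup_{i \geq 1,\ r \in \mathbb{Q} \cap [0,1]} \|F(r\widetilde{a}_{i})\| \quad (F \in A_{k}). \]
Sequences of $*$-homomorphisms form a Polish space in the point-norm topology, and the conditions need only be tested on countable dense sets. So the set $\mathcal{I}$ of such pairs $(X,\Phi)$ is Borel. Each section $\mathcal{I}_{X}$ is a single orbit of $\Aut(A)$, acting by composition.

Let $\mathcal{J}_{X}$ be the $\sigma$-ideal of those sets $T$ for which $\{\kappa \in \Aut(A) \mid \kappa\Phi \in T\}$ is meager for some, or equivalently every, $\Phi \in \mathcal{I}_{X}$. Category quantifiers preserve Borel sets \cite[16.1]{Kechris}. So, for a Borel family of sets $T$, membership in $\mathcal{J}_{X}$ is both analytic and coanalytic, and thus Borel. Since $\mathcal{I}_{X} \notin \mathcal{J}_{X}$, the uniformization theorem for large sections \cite[18.6]{Kechris} yields a Borel map $X \mapsto \Phi^{X} \in \mathcal{I}_{X}$. Let $\alpha^{X}$ be the circle action on $A$ determined by
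\[ \alpha^{X}_{t} \circ \Phi^{X}_{k} = \Phi^{X}_{k} \circ \gamma_{t} \qquad (k \geq 0,\ t \in \R). \]
It is conjugate to $\id \otimes \gamma^{X}$. The map $X \mapsto \alpha^{X}$ has a Borel graph, so it is Borel.

If $X$ and $X'$ are homeomorphic, then $\alpha^{X}$ and $\alpha^{X'}$ are conjugate by Proposition \ref{forward}. They are then equivalent in each of the four senses of (2) and (3), and the automorphisms $\alpha^{X}_{1}$ and $\alpha^{X'}_{1}$ are conjugate.

Conversely, the integers are dense in $\R/2\pi\mathbb{Z}$, so a conjugacy between $\alpha^{X}_{1}$ and $\alpha^{X'}_{1}$ is a conjugacy between the circle actions. Thus each of the five equivalences implies cocycle conjugacy of the flows, and by Proposition \ref{backward} this implies that $X$ and $X'$ are homeomorphic. So homeomorphism on $K^{*}(\mathcal{Q})$, which is complete, reduces to all five relations.
\end{proof}

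\begin{cor}
If $A$ is as in Theorem \ref{main} and is unital, then conjugacy is complete on the aperiodic automorphisms of $A$. For $A = \mathcal{O}_{2}$, it is therefore complete within a single cocycle conjugacy class.
\end{cor}

\begin{proof}
Choose $f \in C_{0}(W \setminus \{w_{0}\})$ of norm $1$, supported so close to $w_{3}$ that $\theta$ vanishes both on its support and on the image of its support under $\zeta^{-1}$. Then $fu \otimes 1 \in D$ commutes with the range of every $\iota_{k}$. Its copy $x_{k}$ in the $k$-th factor $D$ therefore commutes with $B_{k-1}$. So $(1 \otimes x_{k})$ is a central sequence in $A \otimes B_{X}$, consisting of elements of norm $1$ and degree $1$. An inner automorphism fixes a bounded central sequence asymptotically, whereas $\id \otimes \gamma^{X}_{n}$ multiplies this one by $e^{in}$. As $e^{in} \neq 1$ for integers $n \neq 0$, every $\alpha^{X}_{1}$ is aperiodic. The last assertion follows from the theorem of Nakamura \cite{Nakamura} recalled in the introduction.
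\end{proof}

\end{document}
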